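\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmBp}{Theorem B$'$}
\newtheorem*{ThmC}{Theorem C}

\def\ve{\varepsilon}
\def\id{{\rm id}}
\def\W{\mathcal{W}}

\begin{document}
\title{A Short Proof of Quasi-Stability for\\ Partially Hyperbolic Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Topological quasi-stability of a partially hyperbolic diffeomorphism $f$ means that every homeomorphism $C^0$-close to $f$ is semiconjugate to $f$ up to a motion in the center direction. Hu and Zhu proved that this always holds. We give a short proof of their theorem, uniqueness included. The semiconjugacy is the fixed point of an explicit three-point rule, and one derivative computation along the orbits of $f$ shows that the rule contracts. The same rule gives their theorems for a $C^1$ center foliation and, together with a cone argument, structural quasi-stability.
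\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof that partially hyperbolic systems keep the topological stability of uniformly hyperbolic ones, provided that motions in the center direction are allowed.

Partial hyperbolicity goes back to Brin and Pesin (\cite{BP}) and to Hirsch, Pugh and Shub (\cite{HPS}); see \cite{Pesin} for the basic theory. When the center direction is absent, $f$ is an Anosov diffeomorphism. It is then \emph{structurally stable} (\cite{Anosov}) and \emph{topologically stable} (\cite{Walters}). The second property says that $\pi\circ g=f\circ\pi$ has a continuous surjective solution $\pi$ near the identity whenever the homeomorphism $g$ is $C^0$-close to $f$. A center direction destroys this property in general. Hu and Zhu (\cite{HZ}) showed that for every partially hyperbolic $f$ one can still solve
\begin{equation}\label{intro}
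\pi\circ g(x)=\tau_{f(x)}\circ f\circ\pi(x),\qquad x\in M,
\end{equation}
where the maps $\tau_x$ are translations in the center direction. This is their main theorem, stated below as Theorem~A. When the center foliation is $C^1$, they also obtained motions along the center leaves (Theorems B and B$'$), and a homeomorphism $\pi$ for $C^1$ perturbations (Theorem~C).

The proof in \cite{HZ} solves for $\pi$ and $\tau$ together. It splits \eqref{intro} into a linear operator depending on $g$ and two nonlinear remainders, inverts the operator by two Neumann series, and balances the norm of the inverse against the Lipschitz constants of the remainders. Hu, Zhou and Zhu (\cite{HZZ}) gave a second proof, which performs such an inversion along each pseudo-orbit and then shows separately that $\pi$ is continuous. Backes and Dragi\v cevi\'c (\cite{BD}) follow a similar plan in Banach spaces. The more geometric results on center shadowing and stability in \cite{KT}, \cite{HZZ2} and \cite{LMS} assume dynamical coherence, so they do not cover Theorem~A.

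Our proof needs no inverse of the linearized equation, no series, no remainder estimates and no separate continuity argument. Equation \eqref{intro} only asks that the stable and unstable components of the error between $\pi\circ g$ and $f\circ\pi$ vanish, and the center component then defines $\tau$. So we correct $\pi$ at each point by the stable error of the step arriving there and the unstable error of the step leaving it. This rule, formula \eqref{rule}, is a map of three tangent vectors which \emph{does not depend on $g$}. Its derivative along a true orbit of $f$ is visibly a contraction, and compactness does the rest.

Several ingredients are old. Treating stability as a fixed point problem for vector fields is the method of \cite{Moser}, \cite{Walters} and \cite{HZ}. Determining stable coordinates from the past and unstable ones from the future is the idea of Perron's method, and a one-step version of it underlies Chaperon's generating maps (\cite{Chaperon}). That the center motion is determined by $\pi$ can also be seen in the formulas of \cite{HZ} and \cite{BD}. What we add is the explicit rule \eqref{rule}, which applies to \eqref{intro} as it stands, and the reduction of all estimates to the case $g=f$. For Theorem~C we combine it with a cone argument of a standard kind. The existence of a leaf conjugacy in that theorem is due to \cite{HPS}.

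Section~\ref{DSN} contains the statements and notation. The whole proof of Theorem~A is Subsection~\ref{SGen}. Theorems B and B$'$ are deduced in Subsection~\ref{SFol}, and Theorem~C in Section~\ref{SStr}. We do not revisit the applications to entropy in \cite{HZ}.

\section{Definitions, statement of results and notation}\label{DSN}

Let $M$ be a closed smooth Riemannian manifold, with norm $\|\cdot\|$ and distance $d$. We also write $d$ for the uniform distance between maps. A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and constants $0<\lambda<1<\mu$, $\lambda<\lambda'\le\mu'<\mu$, such that unit vectors $w\in T_xM$ satisfy
$$
\|d_xf\,w\|\le\lambda\ \text{ on }E^s_x,\qquad
\lambda'\le\|d_xf\,w\|\le\mu'\ \text{ on }E^c_x,\qquad
\|d_xf\,w\|\ge\mu\ \text{ on }E^u_x.
$$
As in \cite{HZ}, the metric has been adapted to $f$. We put $E=E^s\oplus E^u$.

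Fix any $\rho>0$ such that $2\rho$ is less than the injectivity radius. By a \emph{center section} we mean a continuous section $u$ of $E^c$ with $\sup\|u\|<\rho$. It determines the maps
$$
\tau^{(1)}_x(y)=\exp_x\bigl(u(x)+\exp_x^{-1}y\bigr),\qquad d(x,y)<\rho.
$$

\begin{ThmA}
For every partially hyperbolic diffeomorphism $f$ there is $\ve_0\in(0,\rho)$ such that each $\ve\in(0,\ve_0)$ admits a $\delta>0$ with the following property. If $g$ is a homeomorphism of $M$ and $d(f,g)<\delta$, then there is exactly one pair of a center section $u$ and a continuous map $\pi:M\to M$ such that, for all $x\in M$,
\begin{gather}
\pi\circ g(x)=\tau^{(1)}_{f(x)}\circ f\circ\pi(x),\label{eqA}\\
d(\pi,\id_M)<\ve,\qquad \exp_x^{-1}\pi(x)\in E_x.\label{normA}
\end{gather}
The map $\pi$ is surjective.
\end{ThmA}

For the remaining theorems, suppose that $E^c$ is tangent to an invariant foliation $\W^c_f$ with $C^1$ foliation charts. Let $N$ be a continuous subbundle complementary to $E^c$. In \cite{HZ}, $N$ is either $E$ or a smooth approximation of $E$. The \emph{local leaf} of a point is the open ball of radius $\rho$ around it in its center leaf. We take $\rho$ small. Then, for $y$ close enough to $x$, the local leaf of $y$ meets the disk $\{\exp_xw: w\in N_x,\ \|w\|<\rho\}$ in a single point, denoted by $\tau^{(2)}_x(y)$.

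\begin{ThmB}
If $\W^c_f$ is $C^1$, then, with $\ve_0,\ve,\delta$ and $g$ quantified as in Theorem~A, there is exactly one continuous map $\pi:M\to M$ such that, for all $x\in M$,
\begin{gather}
\pi\circ g(x)=\tau^{(2)}_{g(x)}\circ f\circ\pi(x),\label{eqB}\\
d(\pi,\id_M)<\ve,\qquad \exp_x^{-1}\pi(x)\in N_x.\label{normB}
\end{gather}
The map $\pi$ is surjective.
\end{ThmB}

\begin{ThmBp}
Suppose in addition that the center leaves are the orbits of a unit speed flow $\varphi^t$. Then, with the same quantifiers, there is exactly one pair of continuous maps $\tilde\tau:M\to(-\rho,\rho)$ and $\pi:M\to M$ satisfying \eqref{normB} and
\begin{equation}\label{eqBp}
\pi\circ g(x)=\varphi^{\tilde\tau(f(x))}\circ f\circ\pi(x),\qquad x\in M.
\end{equation}
Here $\pi$ is the map of Theorem~B.
\end{ThmBp}

Two published facts are needed for the last theorem, and only there. First, if $\W^c_f$ is $C^1$, then $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\W^{cs}_f$ and $\W^{cu}_f$, whose leaves are $C^1$ and are unions of center leaves (\cite[Theorem 2.3]{PS}). Second, every $g$ sufficiently $C^1$-close to $f$ is partially hyperbolic, with bundles $E^i_g$ and rates as close as we wish to those of $f$ (see \cite{Pesin}).

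\begin{ThmC}
Let $\W^c_f$ be $C^1$, and let $N$ be smooth and close to $E$. If $g$ is a diffeomorphism sufficiently $C^1$-close to $f$, then the map $\pi$ of Theorem~B is a homeomorphism. Hence $\pi\circ g=\tau\circ f\circ\pi$ for a unique homeomorphism $\tau$, and $\tau$ moves each point within its local leaf.

Moreover, for $i=c,cs,cu$, the preimages under $\pi$ of the leaves of $\W^i_f$ form a $g$-invariant foliation $\W^i_g$ with $C^1$ leaves tangent to $E^i_g$. Thus $\pi$ is a leaf conjugacy.
\end{ThmC}

We write $w=w^s+w^c+w^u$ for the components of a tangent vector, and use the norm
$$
|w|=\max\{\|w^s\|,\|w^c\|,\|w^u\|\},
$$
which is uniformly equivalent to $\|\cdot\|$. For a section $v$, the symbols $|v|$ and $\|v\|$ denote the supremum norms.

For nearby points $p,q$ we define a linear map $P_{p,q}:E_p\to E_q$ as follows. On $E^i_p$, $i=s,u$, it is parallel transport along the short geodesic followed by taking the $i$-component. It depends continuously on $(p,q)$ and $P_{p,p}=\id$, so it is invertible when $d(p,q)$ is small.

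\section{Topological quasi-stability}

\subsection{The general case}\label{SGen}

\begin{proof}[Proof of Theorem A]
For $a\in E_x$ and $b\in E_y$ with $|a|$, $|b|$ and $d(f(x),y)$ small, define the error
\begin{equation}\label{error}
R(a,b)=\exp_{f(x)}^{-1}(\exp_yb)-\exp_{f(x)}^{-1}\bigl(f(\exp_xa)\bigr)\in T_{f(x)}M.
\end{equation}
Since $f$ is $C^1$ and $d_0\exp_x=\id$, it has the following properties.
\begin{enumerate}
\item[(R1)] For fixed $x,y$, the map $R$ is differentiable in $(a,b)$. Both $R$ and this derivative are continuous in $(x,y,a,b)$.
\item[(R2)] If $y=f(x)$, then $R(a,b)=b-d_xf\,a+o(|a|+|b|)$.
\end{enumerate}
Let $r$ be given by Lemma~\ref{Lmain} below. Choose $\ve_0<\rho/3$ so that $\|w\|<\ve_0$ implies $|w|\le r$, and $d(x,x')<\ve_0$ implies $d(f(x),f(x'))<\rho/3$. Let $\ve<\ve_0$ and $d(f,g)<\delta<\rho/3$.

The continuous maps satisfying \eqref{normA} are the maps $\pi(x)=\exp_xv(x)$, where $v$ is a continuous section of $E$ with $\|v\|<\ve$. As $\exp_{f(x)}$ is injective on the ball of radius $2\rho$, equation \eqref{eqA} is equivalent to
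$$
u(f(x))=R\bigl(v(x),v(g(x))\bigr),\qquad x\in M.
$$
For any such $v$, this formula defines a continuous vector field $u$ with $\|u\|\le\delta+\ve+\rho/3<\rho$. It is a center section if and only if
\begin{equation}\label{main}
R\bigl(v(x),v(g(x))\bigr)\in E^c_{f(x)}\qquad\text{for all }x\in M.
\end{equation}
By Lemma~\ref{Lmain}, if $\delta$ is small then exactly one $v$ with $\|v\|<\ve$ satisfies \eqref{main}.

Finally, $\exp_x(tv(x))$, $0\le t\le1$, is a homotopy from $\id_M$ to $\pi$. So $\pi$ has degree one modulo $2$ on each component of $M$, and is onto.
\end{proof}

\begin{lemma}\label{Lmain}
Let $R(a,b)\in T_{f(x)}M$ be any map, defined for $a\in E_x$ and $b\in E_y$ with $|a|$, $|b|$ and $d(f(x),y)$ small, which satisfies {\rm(R1)} and {\rm(R2)}. There is $r>0$ such that, for every homeomorphism $g$ sufficiently $C^0$-close to $f$, exactly one continuous section $v$ of $E$ with $|v|\le r$ satisfies \eqref{main}. Moreover, $|v|\to0$ as $d(f,g)\to0$.
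\end{lemma}

\begin{proof}
Consider triples $\mathbf a=(a_0,a_1,a_2)$ with $a_j\in E_{x_j}$, and put $|\mathbf a|=\max_j|a_j|$. The \emph{size} of a triple is the largest of $|\mathbf a|$, $d(f(x_0),x_1)$ and $d(f(x_1),x_2)$. For triples of small size define
\begin{equation}\label{rule}
\Phi(\mathbf a)=a_1-P_{f(x_0),x_1}R(a_0,a_1)^s+(d_{x_1}f)^{-1}R(a_1,a_2)^u\ \in E_{x_1}.
\end{equation}
Let $D\Phi$ be the derivative in $\mathbf a$, with the base points held fixed. By (R1), $\Phi$ and $D\Phi$ are continuous in all variables. If $x_1=f(x_0)$ and $x_2=f(x_1)$, then (R2) gives
\begin{equation}\label{cancel}
\begin{split}
\Phi(\mathbf a)&=a_1-\bigl(a_1^s-d_{x_0}f\,a_0^s\bigr)+\bigl((d_{x_1}f)^{-1}a_2^u-a_1^u\bigr)+o(|\mathbf a|)\\
&=d_{x_0}f\,a_0^s+(d_{x_1}f)^{-1}a_2^u+o(|\mathbf a|).
\end{split}
\end{equation}
Fix $\kappa$ with $\max\{\lambda,\mu^{-1}\}<\kappa<1$. By \eqref{cancel}, at triples of size zero we have $\Phi=0$ and $|D\Phi|<\kappa$. The triples of size at most $r$ form compact sets which decrease, as $r\to0$, to the set of triples of size zero. So we can fix $r>0$ such that, on all triples of size at most $r$, the map $\Phi$ is defined, $P_{f(x_0),x_1}$ is invertible and $|D\Phi|\le\kappa$.

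Let $d(f,g)\le r$, and let $\mathfrak B$ be the complete metric space of continuous sections $v$ of $E$ with $|v|\le r$. For $v\in\mathfrak B$ define a continuous section of $E$ by
$$
(Tv)(x)=\Phi\bigl(v(g^{-1}(x)),\,v(x),\,v(g(x))\bigr).
$$
The triple on the right has size at most $\max\{|v|,d(f,g)\}$, and its base points do not depend on $v$. Hence the mean value inequality gives
$$
|Tv-Tv'|\le\kappa|v-v'|,\qquad v,v'\in\mathfrak B.
$$
Also $|T0|\to0$ as $d(f,g)\to0$, by the same compactness, because $\Phi$ vanishes on triples of size zero. As soon as $|T0|\le(1-\kappa)r$, the map $T$ is a contraction of $\mathfrak B$ into itself. Its unique fixed point satisfies $|v|\le|T0|/(1-\kappa)$.

The two corrections to $a_1$ in \eqref{rule} lie in $E^s$ and $E^u$ respectively. So $Tv=v$ if and only if both vanish at every point. Since $P$, $df$ and $g$ are invertible, this says that the stable and unstable components of $R(v(x),v(g(x)))$ vanish for all $x$, which is \eqref{main}.
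\end{proof}

\begin{remark}
For the error \eqref{error} we have $\|R(0,0)\|=d(f(x),y)$. Thus $|T0|$, and with it $d(\pi,\id_M)$ and $\|u\|$, are bounded by a constant times $d(f,g)$. The proof of Theorem~A uses nothing about $E^c$ except that it is a continuous complement of $E$.
\end{remark}

\subsection{The case of a $C^1$ center foliation}\label{SFol}

\begin{proof}[Proof of Theorem B]
Only the error changes. Let $\iota:E\to N$ be the bundle isomorphism with $\iota a-a\in E^c$. For $q$ near $y$, write $\tau^{(2)}_y(q)=\exp_y(\iota\sigma_y(q))$ with $\sigma_y(q)\in E_y$.

Locally, the center plaques are the level sets of a $C^1$ submersion $\psi$ with $\ker d\psi=E^c$, and $\sigma_y(q)$ is the small solution $b$ of $\psi(\exp_y\iota b)=\psi(q)$. Apply the implicit function theorem with $y$ as a continuous parameter. It shows that $\sigma_y(q)$ and $d_q\sigma_y$ are continuous in $(y,q)$ near the diagonal, that $\sigma_y(y)=0$, and that $d_y\sigma_y\,w=w^s+w^u$. Since the splitting is invariant, the map
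$$
R(a,b)=P_{y,f(x)}\bigl(b-\sigma_y(f(\exp_x\iota a))\bigr)\in E_{f(x)}
$$
satisfies (R1) and (R2).

As $R$ takes values in $E$, condition \eqref{main} says that $v(g(x))=\sigma_{g(x)}(f(\pi(x)))$, where $\pi(x)=\exp_x\iota v(x)$. This is \eqref{eqB}. Take $\ve_0$ small, so that $\|\iota a\|<\ve_0$ implies $|a|\le r$. Then Lemma~\ref{Lmain} gives existence and uniqueness, and $\pi$ is onto as before.
\end{proof}

Let $d_i$ denote the distance inside the leaves of $\W^i_f$, taken to be infinite between different leaves. The last assertion of Lemma~\ref{Lmain} and \eqref{eqB} give
\begin{equation}\label{small}
d(\pi,\id_M)\to0\quad\text{and}\quad \sup_{x\in M}d_c\bigl(\pi(g(x)),f(\pi(x))\bigr)\to0\qquad\text{as }d(f,g)\to0.
\end{equation}

\begin{proof}[Proof of Theorem B$'$]
Let $\ve_0$ and $\delta$ be small, and let $\pi$ satisfy \eqref{normB}. Then \eqref{eqB} holds if and only if $\pi(g(x))$ lies in the local leaf of $f(\pi(x))$ for all $x$. The local leaf of $q$ is parametrized bijectively by $t\mapsto\varphi^t(q)$, $|t|<\rho$. Hence \eqref{eqB} holds if and only if \eqref{eqBp} holds for some function $\tilde\tau:M\to(-\rho,\rho)$, and this function is unique. By \eqref{small} we may assume that it takes values in $[-\rho/2,\rho/2]$. Its graph is closed by \eqref{eqBp}, so it is continuous.
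\end{proof}

\section{Structural quasi-stability}\label{SStr}

For nearby points we write $[x,x']=\exp_x^{-1}x'$ and call this vector a \emph{chord}. For $i=s,u$, a nonzero vector $w$ is \emph{$i$-dominant} if $|w|=\|w^i\|$. The closeness of $N$ to $E$ required in Theorem~C is that $\|w^c\|\le\frac12|w|$ for $w\in N$.

Fix $\eta>0$ with $\mu-\eta>\max\{1,\mu'+\eta\}$. There are $r_1>0$ and a $C^1$ neighborhood $\mathcal U$ of $f$ such that, for $g\in\mathcal U$ and $d(x,x')\le r_1$, the chords $w=[x,x']$ and $\bar w=[gx,gx']$ satisfy
$$
\|d_xf\,w^i\|-\eta|w|\le\|\bar w^i\|\le\|d_xf\,w^i\|+\eta|w|,\qquad i=s,c,u.
$$
Indeed, $\exp_{gx}^{-1}\circ g\circ\exp_x$ vanishes at $0$. Near $0$, its derivative is uniformly close to $d_xf$ followed by parallel transport from $fx$ to $gx$, an isometry which nearly respects the splitting. For such chords we obtain:
\begin{enumerate}
\item[(a)] if $w$ is $u$-dominant, then so is $\bar w$, and $|\bar w|\ge(\mu-\eta)|w|$;
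\item[(b)] if $\bar w$ is not $u$-dominant, then $|\bar w|\le(\mu'+\eta)|w|$.
\end{enumerate}

\begin{proof}[Proof of Theorem C]
We first show that $\pi$ is injective. Take coordinates near a point $x_0$ and a smooth local trivialization of $N$ with fiber $N_{x_0}$. Then $\exp|_N$ becomes a smooth map $e(x,t)$ whose derivative at $(x_0,0)$ is $(\xi,t)\mapsto\xi+t$. If $e(x,t)=e(x',t')$ with $x\ne x'$, then
$$
0=(x'-x)+(t'-t)+o(\|x'-x\|+\|t'-t\|)
$$
as both arguments tend to $(x_0,0)$. So the angle between $x'-x$ and $N_{x_0}$ tends to zero. By compactness, \eqref{normB} and \eqref{small}, if $g$ is close to $f$ and $\pi x=\pi x'$ with $x\neq x'$, then $[x,x']$ makes such a small angle with $N_x$ that it is $s$-dominant or $u$-dominant. Lemma~\ref{Lcone} below excludes both.

Thus $\pi$ is a continuous bijection of a compact manifold, hence a homeomorphism. So is $\tau=\pi g\pi^{-1}f^{-1}$, and by \eqref{eqB} it moves each point within its local leaf. In particular $\pi g\pi^{-1}=\tau f$ preserves $\W^i_f$ for $i=c,cs,cu$. Therefore $\W^i_g=\pi^{-1}\W^i_f$ is a $g$-invariant topological foliation.

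Let $F$ be a leaf of $\W^{cs}_g$. Suppose that $x_j\ne x_j'$ both tend to $x$ in the leaf topology, and that $[x_j,x_j']/|[x_j,x_j']|\to w$. For fixed $n$ and large $j$, Lemma~\ref{Lcone} shows that none of the chords $[g^kx_j,g^kx_j']$, $0\le k\le n$, is $u$-dominant. By (b), $|d_xg^n\,w|\le(\mu'+\eta)^n$ for all $n\ge0$. For $g$ close to $f$, vectors outside $E^{cs}_g$ grow at rate at least $\mu-\eta$. Hence $w\in E^{cs}_g(x)$.

It follows that, in a chart at $x$, a linear projection onto $E^{cs}_g(x)$ is injective with Lipschitz inverse on a neighborhood of $x$ in $F$. Its image is open by invariance of domain, so this neighborhood is a Lipschitz graph over an open set. At each point $z$ of the graph, all limit directions of chords lie in $E^{cs}_g(z)$. The graph is therefore differentiable at $z$ with tangent space $E^{cs}_g(z)$, and it is $C^1$ because this bundle is continuous.

The case of $\W^{cu}_g$ is symmetric. For a leaf of $\W^c_g$, the limit directions lie in $E^{cs}_g\cap E^{cu}_g=E^c_g$, and the same graph argument applies.
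\end{proof}

\begin{lemma}\label{Lcone}
There is $\alpha>0$ such that the following holds for all $g$ sufficiently $C^1$-close to $f$. If $d_{cs}(\pi x,\pi x')\le\alpha$, then $[x,x']$ is not $u$-dominant. If $d_{cu}(\pi x,\pi x')\le\alpha$, then $[x,x']$ is not $s$-dominant.
\end{lemma}

\begin{proof}
In exponential charts, small disks in the leaves of $\W^{cs}_f$ are graphs of uniformly small slope over $E^{cs}$. So there is $\ell\in(0,\rho)$ such that $d_{cs}(p,p')\le\ell$ implies that $d_{cs}(p,p')\le2d(p,p')$ and that $(p,p')$ belongs to
$$
K'=\bigl\{(p,p'): d(p,p')\le\ell,\ \|[p,p']^u\|\le\tfrac12|[p,p']|\bigr\}.
$$
Let $\Lambda>1$ bound $\|dg\|$ for $g\in\mathcal U$. Put $\beta=\min\{r_1,\ell/(5\Lambda)\}$, $\alpha=\beta/2$ and
$$
K=\bigl\{(p,p'):\beta\le d(p,p')\le\Lambda\beta,\ [p,p']\text{ is $u$-dominant}\bigr\}.
$$
The sets $K$ and $K'$ are compact, disjoint and independent of $g$. By \eqref{small}, for $g$ close to $f$,
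$$
(\pi\times\pi)(K)\cap K'=\emptyset,\qquad d(\pi,\id_M)\le\beta/4,\qquad \sup_x d_c(\pi gx,f\pi x)\le\beta.
$$

Suppose that $d_{cs}(\pi x,\pi x')\le\alpha$ and that $[x,x']$ is $u$-dominant. Then $d(x,x')\le\beta$. By (a), there is a first $n\ge1$ with $d(g^nx,g^nx')>\beta$, and $(g^nx,g^nx')\in K$. Put $D_k=d_{cs}(\pi g^kx,\pi g^kx')$, so that $D_0\le\ell$. If $k<n$ and $D_k\le\ell$, then $D_k\le2(\beta+\beta/2)=3\beta$, and hence
$$
D_{k+1}\le\Lambda D_k+2\beta\le5\Lambda\beta\le\ell.
$$
Thus $D_n\le\ell$, so $(\pi g^nx,\pi g^nx')\in K'$, a contradiction.

The only property of $\pi$ used here is \eqref{small}. It also holds for $f^{-1}$, $g^{-1}$ and the same $\pi$, since
$$
d_c(\pi g^{-1}x,f^{-1}\pi x)\le\sup\|df^{-1}\|\cdot d_c(f\pi g^{-1}x,\pi x).
$$
This gives the second assertion, after decreasing $\alpha$.
\end{proof}

\begin{remark}
The foliation $\W^c_g$ is the one constructed in \cite[Section 7]{HPS}. The leaf conjugacy $h$ from $g$ to $f$ obtained there is close to $\id_M$, and $h(g(x))$ is close to $f(h(x))$ inside a center leaf. Therefore $x\mapsto\tau^{(2)}_x(h(x))$ satisfies \eqref{eqB} and \eqref{normB}, and equals $\pi$ by uniqueness. So $h$ and $\pi$ pull $\W^c_f$ back to the same foliation.
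\end{remark}

\end{document}
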